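# A short proof of the Behague–Johnson bounds for merging four and five states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behague and Johnson proved that in every synchronizing automaton with $n$ states, some four states can be merged by a word of length at most $0.459n^2+O(n)$, and some five by a word of length at most $0.798n^2+O(n)$. We derive stronger bounds, valid for every $n$, from one elementary counting lemma. The proof adds two inequalities and needs neither the Frankl–Pin theorem nor any optimization. Separate short arguments recover their two recurrences exactly and lower the best known leading coefficients to $0.313$ and $0.588$.

## 1. Introduction

An automaton consists of a set $Q$ of $n$ states and a set of letters, each acting as a map $Q\to Q$. Words act from left to right. A word *merges* a set of states if it sends them all to one state. Throughout, the automaton is *synchronizing*: some word merges $Q$.

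For $k\le n$, let $T_k$ be the least length of a word that merges some $k$ distinct states. The *rendezvous time* $\operatorname{rdv}(k,n)$ is the maximum of $T_k$ over all synchronizing automata with $n$ states.

### Previous results

Put $\alpha=2-\sqrt3$ and $\beta=(4-\sqrt7)/4$. The main result of Behague and Johnson [1, Theorems 6 and 7] is that, for $n\ge4$ and $n\ge5$ respectively,

$$\operatorname{rdv}(4,n)\le \frac{11-\sqrt5-4\sqrt3}{4}\,n^2+\frac72n-1,\qquad
\operatorname{rdv}(5,n)\le \frac{15-\sqrt5-4\sqrt3-\sqrt7}{4}\,n^2+5n-2. \tag{A}$$

The leading coefficients are about $0.4589$ and $0.7975$. Their statements also record the recurrences through which they obtain (A):

$$\operatorname{rdv}(4,n)\le\operatorname{rdv}(3,n)+\alpha n^2+2n-1,\qquad
\operatorname{rdv}(5,n)\le\operatorname{rdv}(4,n)+\beta n^2+\tfrac32n-1. \tag{B}$$

Their proof bounds $T_3$, $T_4$ and $T_5$ in turn. Each stage balances a count of "good pairs" against the Frankl–Pin compression theorem [2, 4] by solving a quadratic equation. Automata that are not strongly connected require a separate case analysis.

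A recent preprint [5] proves $T_4\le\frac{81}{242}n^2+3n+1$, with leading coefficient about $0.3347$. It also uses the Frankl–Pin theorem, together with an argument that cuts a word of low rank. Combined with (B), it gives a coefficient of about $0.6733$ for $T_5$. These are the best bounds I know of.

For triples, Gonze and Jungers [3] proved $T_3\le\frac{\sqrt5-1}{8}n^2+O(n)$, and Zhang [9] constructed automata with $T_3=\lfloor4n/3\rfloor$. It is conjectured that $T_k=O(kn)$; see [8].

### What is new

The main contribution is the proof, in Section 2, of the following theorem.

**Theorem 1.** *For $n\ge4$ and $n\ge5$ respectively,*
$$T_4\le\frac5{12}n^2+3n,\qquad T_5\le\frac{19}{24}n^2+4n.$$

This implies (A) for every $n$ in its range, since $5/12<0.417$, $19/24<0.792$, $3n\le\frac72n-1$ and $4n\le5n-2$.

The only tool is Lemma 2, whose case $b=1$ is essentially the good-pair count of [1]. We add a second parameter and treat all synchronizing automata at once. The new observation is a trade-off. As long as no three states have merged, the number of states missing from the image equals the number of merged pairs. If this number is small then $T_3$ is small, and if it is large then $T_4$ is small. It cancels from the sum $T_3+T_4$.

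Our proof of (A) bypasses (B). To cover the statements of [1] in full, Section 3 derives (B) as well. That derivation is a shortened form of the argument in [1] and does use the Frankl–Pin bound, whose proof is included. Section 4 is an optional addition showing that $T_4\le0.313n^2$ and $T_5\le0.588n^2$ for large $n$.

## 2. Proof of Theorem 1

Place one token on each state and let words move the tokens. After a word $w$, the tokens on each occupied state form a *pile*. Let $m_b(w)$ be the number of piles of size at least $b$. Thus $T_k$ is the least length of a word that makes a pile of size at least $k$.

The *distance* of a pair of distinct states is the least length of a word merging them. Let $C$ be the set of states reachable from every state. It is closed under all letters, and it is nonempty because the automaton is synchronizing.

**Lemma 2.** *Let $1\le b\le a$ and $a+b\le n$, and let the word $u$ make a pile of size at least $a$. Then there is a word $w=uv$ with $|v|\le n-1$ such that either $m_b(w)=1$ or*
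$$T_{a+b}\le |u|+n+\frac n2\bigl(n-m_b(w)\bigr).$$

*Proof.* For each $p\in C$, let $v_p$ be a shortest word moving the given pile to $p$, so $|v_p|\le n-1$. Among the words $uv_p$, choose $w$ to minimize $m=m_b(w)$. Suppose $m\ge2$, and put
$$d=n-m,\qquad t=T_{a+b}-|u|-n.$$
We must show that $t\le nd/2$, so we may assume $t>0$.

Let $G$ be the graph on $Q$ whose edges are the pairs at distance at most $t$. After $uv_p$, at least $m-1$ states other than $p$ carry at least $b$ tokens each. None of them is adjacent to $p$, since otherwise a word of length at most $|u|+(n-1)+t<T_{a+b}$ would collect $a+b$ tokens. So every $p\in C$ has degree at most $d\le n-2$.

In particular, some non-edge meets $C$. Choose one, inside $C$ if possible, and follow it along a shortest merging word. It passes through pairs at distances $t,t-1,\dots,1$. These are $t$ distinct edges, all meeting $C$.

If the non-edge lies inside $C$, so do these edges, and $t\le|C|d/2$. Otherwise $C$ is a clique. Deleting its vertices one at a time then removes at most $d,d-1,d-2,\dots$ edges, so $t\le d(d+1)/2\le(n-1)d/2$. In both cases $t\le nd/2$. ∎

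**Step 1: a difference.** *For $2\le k<n$,*
$$T_{k+1}-T_k\le\frac{k-1}{2k}\,n^2+n. \tag{1}$$

Apply Lemma 2 with $(a,b)=(k,1)$ and $|u|=T_k$. If the resulting word $w$ makes a pile larger than $k$, then $T_{k+1}\le|w|<T_k+n$. Otherwise $m_1(w)\ge n/k>1$, and the lemma gives (1).

**Step 2: a sum.** *If $n\ge4$ and $T_3>2n$, then*
$$T_4+T_3\le\frac12n^2+3n+1. \tag{2}$$

Some letter merges two states. Apply Lemma 2 to this letter with $(a,b)=(2,1)$. The resulting word $w$ has length at most $n<T_3$, so its piles have size one or two. If $s$ of them have size two, then $m_1(w)=n-s\ge2$, and hence
$$T_3\le n+1+\frac n2\,s.$$
Since $T_3>2n$, this forces $s\ge2$.

Now apply Lemma 2 to $w$ with $(a,b)=(2,2)$. The resulting word $w'$ has length less than $2n<T_3$, so no two of those $s$ piles have merged. Thus $m_2(w')\ge s\ge2$, and
$$T_4\le2n+\frac n2\,(n-s).$$
Adding the last two displayed inequalities gives (2).

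**Conclusion.** By (1), $T_4-T_3\le\frac13n^2+n$. If $T_3\le2n$, this already gives the claimed bound on $T_4$. Otherwise add (2) to get $2T_4\le\frac56n^2+4n+1$, which gives it too. Finally, (1) with $k=4$ yields
$$T_5\le\Bigl(\frac5{12}+\frac38\Bigr)n^2+4n=\frac{19}{24}n^2+4n.$$
This proves Theorem 1, and with it (A). ∎

## 3. The recurrences

We recall the Frankl–Pin bound [2, 4], with a standard linear independence proof.

**Lemma 3.** *In any set $S$ of $h\ge2$ states, some pair has distance at most $\binom{n-h+2}2$.*

*Proof.* Take a shortest word merging a pair in $S$, of length $L$. For $0\le i<L$, let $S_i$ and $\{p_i,q_i\}$ be the images of $S$ and of that pair after $i$ letters. By minimality, $|S_i|=h$, and $\{p_j,q_j\}\not\subseteq S_i$ for $j>i$. Identify the states with distinct real numbers and put
$$F_i(X,Y)=\prod_{z\in Q\setminus S_i}(X-z)(Y-z).$$
Then $F_i(p_i,q_i)\ne0$ and $F_i(p_j,q_j)=0$ for $j>i$, so the $L$ polynomials $F_i$ are linearly independent. They are symmetric and have degree at most $n-h$ in each variable. Such polynomials form a space of dimension $\binom{n-h+2}2$. ∎

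To match the constant terms in (B), we note that **the inequality in Lemma 2 is strict when $1<m_b(w)<n$**. Indeed, in its proof, $t=nd/2>0$ would force $C=Q$ and $G$ to be $d$-regular. Then every non-neighbour of a state $p$ would carry at least $b$ tokens after $uv_p$. The chosen non-edge passes through a pair $\{p,q\}$ at distance $t+1$. At most one state needs $n-1$ letters to be reached from the given pile, so we may assume $|v_p|\le n-2$. A word of length at most $|u|+(n-2)+(t+1)<T_{a+b}$ would then collect $a+b$ tokens, a contradiction.

**Proposition 4.** *For $n\ge4$ and $n\ge5$ respectively,*
$$T_4\le T_3+\alpha n^2+2n-1,\qquad T_5\le T_4+\beta n^2+\tfrac32n-1.$$
*Taking maxima over all automata gives* (B).

*Proof.* Let $k\in\{3,4\}$ and $E=T_{k+1}-T_k-(n-1)$. We need $E\le\alpha n^2+n$ for $k=3$, and $E\le\beta n^2+n/2$ for $k=4$.

Take $w$ as in Step 1. If it makes a pile larger than $k$, then $E\le0$. Otherwise, suppose it leaves $d$ states empty and makes $h$ piles of size $k-1$ or $k$. The strict form of Lemma 2 gives $E\le\lceil nd/2\rceil$. Counting tokens gives
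$$n\le kh+(k-2)(n-d-h).$$
So $d\le2h$ if $k=3$, and $d\le h+\lfloor n/2\rfloor$ if $k=4$. For either parity of $n$ it follows that
$$E\le nh\quad(k=3),\qquad\qquad E\le\frac{n^2}4+\frac{nh}2\quad(k=4). \tag{3}$$

Put $\theta=\alpha$ if $k=3$, and $\theta=2\beta-\frac12$ if $k=4$. If $h\le\theta n+1$, then (3) gives the required bound. Otherwise $h\ge2$, and merging any two of the $h$ piles collects at least $2k-2\ge k+1$ tokens. Lemma 3 then gives
$$E\le\binom{n-h+2}2\le\frac{(1-\theta)^2}2\,n^2+\frac n2.$$
The coefficient $(1-\theta)^2/2$ equals $\alpha$ for $k=3$ and $\beta$ for $k=4$. ∎

## 4. Better leading coefficients

Nothing above depends on this section. Here we sharpen the trade-off of Step 2 by choosing a length at which the size of the image has almost stopped falling, and then prepending a short word. Related devices are used by Szykuła [7] and Shitov [6] for reset words.

**Theorem 5.** *For all sufficiently large $n$, $T_4\le0.313n^2$ and $T_5\le0.588n^2$.*

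*Proof.* Write $x\lesssim y$ for $x\le y+O(n^{3/2})$, with an absolute implied constant. We show that $T_4\lesssim0.3121n^2$ and $T_5\lesssim0.5871n^2$ for $n\ge5$.

If $|C|\le4$, we can move five tokens into $C$ and merge them using $O(n)$ letters. Otherwise it suffices to prove the bounds for the automaton restricted to $C$. So assume $C=Q$.

First,
$$T_5\le T_3+6+\binom n2. \tag{4}$$
To see this, start with a shortest word making a pile of size at least three. By Lemma 3, at most six more letters leave at most $n-3$ piles. Then some one or two piles hold at least five tokens in total, and two piles can be merged with at most $\binom n2$ letters.

Let $c_j$ be the largest number of states left empty by a word of length at most $jn$. Since $0\le c_1\le c_2\le\dots\le n$, some $j$ with $1\le j\le\lceil\sqrt n\rceil$ satisfies $c_{j+1}-c_j\le\sqrt n$. Let $u$ be a word attaining $c=c_j$, and put $t=T_3-(j+1)n-1$.

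If $t<0$, then $T_3\lesssim0$, and Proposition 4 and (4) finish the proof. So assume $t\ge0$. Then $u$ makes no pile of size three or more. It therefore makes exactly $c$ piles of size two, and $c\le n/2$.

Let $G$ be the graph of pairs at distance at most $t$. A word of length at most $(j+1)n$ that puts two tokens on a state leaves all its neighbours empty, because $(j+1)n+t<T_3$. For each state $p$, some word $z_p$ of length at most $n$ puts two tokens on $p$. This has two consequences.

* Every degree in $G$ is at most $c_1\le c$. In particular $G$ has a non-edge, so it has at least $t$ edges, as in Lemma 2.
* Every state $pu$ in the image $Qu$ has at most $c_{j+1}-c\le\sqrt n$ neighbours in $Qu$. Indeed, $z_pu$ leaves those neighbours empty, as well as the $c$ states outside $Qu$.

Thus at most $c^2$ edges meet $Q\setminus Qu$, and at most $n^{3/2}/2$ lie inside $Qu$. Together with Lemma 3, applied to the $c$ piles of size two, this gives
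$$T_3\lesssim c^2,\qquad\text{and}\qquad T_4\lesssim\tfrac12(n-c)^2\ \text{ if }c\ge2.$$

If $c\le0.21n$, Proposition 4 gives $T_4\lesssim(0.21^2+\alpha)n^2$. Otherwise $T_4\lesssim\frac12(0.79)^2n^2$. Both coefficients are below $0.3121$.

If $c\le0.295n$, then (4) gives $T_5\lesssim(0.295^2+\frac12)n^2$. Otherwise Proposition 4 gives $T_5\lesssim\bigl(\frac12(0.705)^2+\beta\bigr)n^2$. Both coefficients are below $0.5871$. ∎
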